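# Saddlepoints in linear time and few rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A strict saddlepoint of an n×n matrix can be found deterministically in O(n) time (Dallant, 2026), by an algorithm that makes a chain of Θ(n) dependent queries. We give a deterministic O(n)-time algorithm that reads the matrix in only O(log n (log log n)³) rounds. On a CRCW PRAM it uses O(n) work and O(log n (log log n)⁷) time. Both bounds are optimal up to the log log factors, since every deterministic algorithm with O(n) queries needs Ω(log n) rounds. With randomization, Θ(log* n) rounds are necessary and sufficient for linear time.

Our algorithms solve the more general pseudo-saddlepoint problem. As a consequence, a saddlepoint whose value occurs at most k times in its row and in its column can be found in optimal O(kn) time.

## 1. Introduction

A *saddlepoint* of a matrix is an entry that is a maximum of its row and a minimum of its column. It is *strict* if its value occurs nowhere else in that row or column. A *pseudo-saddlepoint* (PSP) is an entry v such that every row has an entry ≥ v and every column has an entry ≤ v. This notion is due to Dallant, Haagensen, Jacob, Kozma and Wild [6]. A PSP always exists. Computing one suffices both to find the strict saddlepoint and to find the value of a non-strict one.

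Entries come from a totally ordered set and can be compared in unit time. In a *round*, an algorithm chooses a set of cells, based on the entries read in earlier rounds, and reads them. Reading one cell is a *query*. Running time includes all queries, comparisons and bookkeeping. A PRAM algorithm with work W and time T makes O(W) queries in O(T) rounds.

### Previous results

For n×n matrices, finding a general saddlepoint needs Ω(n²) queries [11], even with randomization [7]. For strict saddlepoints, Llewellyn, Tovey and Trick [11] obtained time O(n^{1.59}). The later results, and ours, are as follows.

| Source | Type | Time | Rounds |
|---|---|---|---|
| Bienstock et al. [1]; Byrne–Vaserstein [3] | deterministic | O(n log n) | sequential |
| Dallant et al. [6] | deterministic | O(n log* n) | sequential |
| Dallant et al. [7] | randomized | O(n) | O(log² n) |
| Dallant [5] | deterministic | O(n) | Θ(n) |
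| **Theorem 1** | deterministic | O(n) | **O(log n (log log n)³)** |
| **Theorem 3** | randomized | O(n) | **O(log\* n)** |

The round counts for [5] and [7] are read off from their algorithms. The paper [7] also describes a randomized PRAM implementation with linear work and polylogarithmic time, and notes that the earlier deterministic algorithms are inherently sequential. Both [5] and [7] state their results for strict saddlepoints only. The best bound stated for PSPs is O(n log* n) [6].

### New results

Linear time cannot be improved asymptotically. We strengthen the results of [5, 6, 7] by attaining it together with optimal or nearly optimal adaptivity, and for a more general problem.

**Theorem 1.** Let A be an m×n or n×m matrix with m ≥ n. A deterministic algorithm finds a PSP of A, and finds the strict saddlepoint or reports that there is none, in O(m) time and O(log n (log log n)³) rounds. It can be implemented on a CRCW PRAM with O(m) work and O(log n (log log n)⁷ + log log m) time.

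To our knowledge, this is the first deterministic algorithm for the problem with linear work and polylogarithmic parallel time.

**Theorem 2.** Let m ≥ n ≥ 2 and C ≥ 1. A deterministic algorithm that decides with at most Cm queries whether an n×m matrix has a strict saddlepoint needs more than log n / log(C+1) rounds. For large square matrices and log⁴ n ≤ C ≤ n, this trade-off between queries and rounds is tight up to a constant factor in the number of rounds.

In particular, deterministic linear work forces Ω(log n) time on any PRAM.

**Theorem 3.** For n×n matrices:

(a) A randomized algorithm, always correct, finds a PSP and solves the strict saddlepoint problem in O(n) worst-case time. It uses O(log* n) rounds in expectation, and also with probability 1 − exp(−Ω(n^{1/8})).

(b) Let n ≥ 2 and C ≥ 1. If a randomized algorithm decides the existence of a strict saddlepoint with error at most 1/3, using at most Cn queries and r rounds, then r > log* n − log*(128C).

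Call a saddlepoint *k-strict* if its value occurs at most k times in its row and at most k times in its column.

**Theorem 4.** Given k, one can find a k-strict saddlepoint of an m×n matrix, or report that there is none, deterministically in O(k(m+n)) time. For n×n matrices and 1 ≤ k < n, every deterministic algorithm needs at least k(n−1) queries.

The corresponding bound in [6] is O(m log* n + Km) for m ≥ n, where K counts the occurrences of the saddlepoint value in the *whole* matrix.

A factor (log log n)³ remains between our deterministic bounds on rounds at linear time. We have not optimized constants.

## 2. Preliminaries

We write lg for the binary logarithm. Logarithms inside O(·) are taken to be at least 1. Matrices of bounded size are solved by brute force. Transposing a matrix and reversing the order of its values exchanges rows and columns and preserves all the notions above. We call this *duality*.

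The following reductions are from [6, 7].

**Lemma 5.** If A has a saddlepoint of value s, then every PSP of A has value s.

*Proof.* Let v be a PSP. The saddlepoint's row has an entry ≥ v, so s ≥ v. Its column has an entry ≤ v, so s ≤ v. ∎

Break ties by comparing the triples (a_{ij}, i, j) lexicographically. A PSP in this order is a PSP in the original order. A strict saddlepoint remains a saddlepoint, so by Lemma 5 it is the only PSP in the new order. It therefore suffices to compute a PSP in the new order and check its row and column in one more round.

An m×n matrix with m ≥ n is covered by ⌈m/n⌉ submatrices of size n×n. Take a PSP of each, and let v be their minimum. Every row has an entry ≥ v, and the submatrix attaining v has an entry ≤ v in every column. So v is a PSP of the whole matrix. The submatrices can be handled in parallel, so it suffices to prove Theorem 1 for PSPs of square matrices.

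We describe a submatrix A[S,J] by a list S of rows and a list J of columns. **Lists may contain repetitions**, and |S| denotes the length of S. Repeating rows or columns does not change the PSP values.

**Lemma 6.** Let p be an entry of a matrix B such that every row of B has an entry ≥ p. Obtain B′ by deleting some columns, each of which contains an entry ≤ p. If v is a PSP of B′, then max(p,v) is a PSP of B. If no column remains, then p is a PSP of B.

*Proof.* Every row has an entry ≥ p and an entry ≥ v. Every column has an entry ≤ p or an entry ≤ v. The last statement is the definition of a PSP. ∎

Our sequential algorithms use only linear-time selection [2] as a black box. The PRAM bound uses three further results. For any fixed ε > 0, each of the following tasks on an array of length k can be done on a deterministic CRCW PRAM with O(k) work in O((log log k)⁴) time.

* **Maximum or minimum** [12].
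* **Approximate selection** [4]: find an element whose rank is within εk of a given rank.
* **Approximate compaction** [9, 10]: if h items are flagged, place them in distinct cells among the first (1+ε)h cells of an array.

After a compaction, we cut the array at its last occupied cell and fill the gaps with copies of that cell. The result is a list of length at most (1+ε)h that contains all flagged items and no others. We put τ = (log log n)⁴.

## 3. Splits

Let 0 < λ < 1, and let S and J be nonempty lists of rows and columns. A *λ-split* of (S,J) consists of an entry x of A[S,J], a list S′ of rows from S, and a list J′ of columns from J, such that:

* |S′| ≤ λ|S| and |J′| ≤ λ|J|;
* within A[S,J], every row not in S′ has an entry ≥ x, and every column not in J′ has an entry ≤ x.

Our first construction uses the query pattern of [6, §6].

**Lemma 7.** A (7/8)-split can be computed in one round and O(|S|+|J|) time. The procedure also *marks* at least 1/6 of the positions of each list. Each marked row has an entry ≥ x in A[S,J], and each marked column has an entry ≤ x there. For lists of length O(n), the PRAM implementation takes O(|S|+|J|) work and O(τ) time.

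*Proof.* By duality assume k = |S| ≤ |J|. Divide J into k intervals whose lengths differ by at most one. Each has length at least |J|/(2k). Read the entries of the i-th row of S in the i-th interval, and let y_i be their maximum.

Using exact or approximate selection, choose x among the y_i so that at least k/3 of them are ≤ x and at least k/3 are ≥ x. Mark the i-th position of S if y_i ≥ x. Mark the whole i-th interval of J if y_i ≤ x. At most 5/6 of either list is unmarked. Compact the unmarked positions with ε = 1/20 to obtain S′ and J′. Finally, (5/6)(21/20) = 7/8. ∎

A split does not tell us on which side of x the PSP values lie, so it does not by itself permit any deletion. The next lemma avoids this difficulty by making progress for all thresholds at once.

**Lemma 8.** Let B have at most N rows and N columns, and let L be an integer with λ^L N < 1. A PSP of B can be found in 2L−1 stages. Each stage consists of at most L² simultaneous λ-splits and O(L²) further operations.

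*Proof.* For 0 ≤ s,t ≤ L we keep a row record (α_s, S_s) and a column record (β_t, J_t). Each α_s and β_t is an entry of B or ±∞. The invariants are:

* |S_s| ≤ λ^s N, and every row not in S_s has an entry ≥ α_s;
* |J_t| ≤ λ^t N, and every column not in J_t has an entry ≤ β_t.

At level 0 the records are (+∞, all rows) and (−∞, all columns). At the other levels they start as (−∞, ∅) and (+∞, ∅), respectively.

In a stage, for every s,t < L with S_s and J_t nonempty, compute a split (x,S′,J′) of (S_s,J_t). Offer

(min(α_s,x), S′) to row level s+1, and (max(β_t,x), J′) to column level t+1.

In addition, offer each record below level L that has an empty list, unchanged, to the next level. Every offer satisfies the invariant of its destination. Among its old record and its offers, each row level keeps one with the largest α, and each column level keeps one with the smallest β.

For a threshold θ > −∞, possibly θ = +∞, define

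s(θ) = max{s : α_s ≥ θ} and t(θ) = max{t : β_t < θ}.

These indices exist and never decrease. If both are below L, the next stage increases at least one of them. This is clear if S_{s(θ)} or J_{t(θ)} is empty. Otherwise, consider the value x of their split: x ≥ θ increases s(θ), and x < θ increases t(θ).

Hence after 2L−1 stages, every θ > −∞ satisfies α_L ≥ θ or β_L < θ. The level-0 lists are nonempty, so all offers from level 0 have finite values. It follows that α_s < +∞ and β_t > −∞ for s,t ≥ 1. Taking θ to be the final value of β_L gives

−∞ < β_L ≤ α_L < +∞.

The lists S_L and J_L are empty because λ^L N < 1. By the invariants, α_L is a PSP. ∎

With Lemma 7 and L = O(log N), this gives the following.

**Corollary 9.** A PSP of a matrix with both sides at most N ≤ n can be found deterministically with O(N log³ N) work, in O(log N) rounds and O(τ log N) PRAM time.

## 4. Deleting a constant fraction in few rounds

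It remains to shrink the matrix by a factor lg³ n using linear work. We look for a value p as in Lemma 6, a variant of the *horizontal pivot* of [7]. As in [5], we do so by testing rows against a stream of columns. The new ingredient is the schedule of these tests.

**Lemma 10.** Let B = A[I,J], where |I| ≤ |J| = b ≤ n and b is sufficiently large. We can deterministically find

* an entry p of B such that every row of B has an entry ≥ p, and
* at least b/3000 positions of J whose columns have an entry ≤ p in B,

with O(b) work, in O(log b (log log b)²) rounds and O(τ log b (log log b)²) PRAM time.

The idea is as follows. A candidate for p advances through O(log b) levels, and its list of unresolved rows shrinks at each one. An attempt to advance it either succeeds or produces a smaller candidate, together with columns that the smaller candidate would delete. Candidates that meet are merged. A candidate may advance only when it carries enough columns to pay for the attempt.

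### Parameters

Put λ = 7/8 and μ = 15/16. Let L = 2^σ be the least power of two with λ^L b < 1, and put u = b/(Lσ²). Then L = Θ(log b), σ = Θ(log log b), and 1 ≤ u ≤ b for large b. Let ν(j) be the exponent of the largest power of two dividing j. Define

q_j = ⌈λ^j b + u⌉ for 0 ≤ j < L,

c_j = μ^j b + σu·2^{ν(j)} for 1 ≤ j < L.

We have u ≤ q_j ≤ λ^j b + 2u and q_j ≤ 2b. Also Σ_{j=1}^{L−1} 2^{ν(j)} = σL/2. Therefore

Σ_{j=1}^{L−1} (c_j + q_{j−1}) ≤ 15b + b/2 + 8b + 2b < 26b.  (1)

### The algorithm

We *draw* positions from J in cyclic order. Two draws of the same position count as different draws. Some draws receive a *label*, which is a value y such that the drawn column has an entry ≤ y in B.

There are levels 0,…,L. Level 0 permanently holds x_0 = +∞ and S_0 = I. Every other level j is either vacant or holds a record (x_j, S_j, W_j). Here x_j is an entry of B, S_j is a list of rows, and W_j is a set of draws, called *tokens*. Put w_j = |W_j|, with w_j = 0 at a vacant level. The set W_j is needed only in the analysis, and the algorithm stores just w_j. Initially the levels 1,…,L are vacant.

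To *insert* a record at a vacant level, store it there. At an occupied level, keep the value and row list of the record with the larger value, and unite the two token sets.

Level 0 is always *ready*. A level 1 ≤ j < L is ready if w_j ≥ c_j. While w_L < b, perform the following **step**.

1. Let j be the highest ready level. Let D be the list of the next q_j draws.
2. If S_j is nonempty, apply Lemma 7 to (S_j, D). Let y be the resulting value and S′ the resulting row list, and give the label y to the marked draws. If S_j is empty, put y = +∞ and S′ = ∅.
3. Do one of the following.
   * **Move.** If y ≥ x_j, insert (x_j, S′, W_j) at level j+1 and vacate level j.
   * **Birth.** If y < x_j, insert (y, S′, D) at level j+1 and leave level j unchanged.

A step at level 0 is always a birth. At the end, output p = x_L and all positions of J that have a draw with label ≤ p.

### Proof of Lemma 10

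**Invariants.** The token sets are pairwise disjoint, and each record satisfies:

(i) |S_j| ≤ λ^j b, and every row of B not in S_j has an entry ≥ x_j;

(ii) if j ≥ 1, at least w_j/6 of its tokens have a label ≤ x_j.

For (i), note that the inserted record has value min(x_j,y). A row outside S_j has an entry ≥ x_j, and a row in S_j but not in S′ has an entry ≥ y. Property (ii) is inherited in a move and follows from Lemma 7 in a birth. Merging preserves both properties, because it keeps the larger value together with that value's own row list.

**Few tokens are waiting.** We claim that at all times

Σ_{i=1}^{h} w_i ≤ Σ_{i=1}^{h} (c_i + q_{i−1}) for every h < L.  (2)

A move increases none of the left-hand sums. Consider a birth from level j. The sums with h ≤ j are unchanged. Since j was the highest ready level, we had w_i < c_i for all j < i < L before the step. After the step, w_i ≤ c_i + q_{i−1} for these i. Adding these inequalities to (2) for h = j, which is an empty sum if j = 0, proves (2) for h > j.

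Before any step, (1), (2) and w_L < b show that fewer than 27b tokens exist. A step creates at most 2b tokens, and none is ever destroyed. So **at most 29b tokens are ever created**. These are exactly the draws made in birth steps.

**Moves are cheap.** A move from level j makes q_j draws. Charge q_j/w_j to each token moved.

Fix a token, and suppose its t-th move is from level j. Its first t moves were from the consecutive positive levels j−t+1,…,j. One of these levels is divisible by 2^{⌊lg t⌋}, and that level was ready when the token left it. Token sets are merged but never divided. So at the t-th move,

w_j ≥ σu·2^{⌊lg t⌋}.

Level j is ready as well, so w_j ≥ μ^j b. The charge for this move is therefore

q_j/w_j ≤ (λ^j b + 2u)/w_j ≤ (14/15)^j + (2/σ)·2^{−⌊lg t⌋}.

The token leaves each level at most once and makes at most L−1 = 2^σ−1 moves. Its total charge is at most

Σ_{j≥1} (14/15)^j + (2/σ) Σ_{t=1}^{2^σ−1} 2^{−⌊lg t⌋} = 14 + 2 = 16.

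Thus every initial segment of the execution makes at most 17·29b < 500b draws.

**Cost.** Each step makes at least u draws. So the algorithm terminates within 500b/u = 500Lσ² steps, each using at most one round.

By (i), |S_j| ≤ q_j, so a step takes O(q_j + L) work. The term L accounts for finding the highest ready level. Row lists are passed by pointer. The total work is O(b + L²σ²) = O(b). Each step takes O(τ) PRAM time.

The labels are stored in an array of length 500b, in order of drawing. To produce the output, each position of J inspects its at most 500 draws.

**Correctness.** By (i), S_L is empty, so every row has an entry ≥ p. By (ii) and w_L ≥ b, at least b/6 draws have a label ≤ p. Each position was drawn at most 500 times, so at least b/3000 positions are output. ∎

## 5. Proof of Theorem 1

Let A be n×n, and put N = n/lg³ n. While the longer side of the current matrix exceeds N, perform the following *phase*.

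Apply Lemma 10, or its dual, to the longer side. Remember the pivot p, delete the reported positions, and compact the remaining list with ε = 1/6000. If nothing remains, p is a PSP of the current matrix and we stop.

A phase multiplies the longer side by at most 1 − 1/6000, and hence the sum of the two sides by at most 1 − 1/12000. So there are O(log(n/N)) = O(log log n) phases. Their work forms a geometric series with sum O(n). Together they take O(log n (log log n)³) rounds.

Once both sides are at most N, Corollary 9 finds a PSP with O(N log³ N) = O(n) work and O(log n) further rounds. Applying Lemma 6, or its dual, to the remembered pivots in reverse order gives a PSP of A.

On the PRAM, each round costs O(τ) time, for a total of O(log n (log log n)⁷). Processor allocation is immediate. Lemma 10 runs one split at a time, on arrays of known lengths. In Corollary 9, every split can be given the resources needed for lists of length N.

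The reductions of Section 2 complete the proof. For a rectangular matrix, taking the minimum of the ⌈m/n⌉ results adds O(log log m) PRAM time with linear work [12]. ∎

## 6. The randomized algorithm

Randomization gives much stronger splits, so that Lemma 8 applies with constant L.

**Lemma 11.** Let A be n×n with n large, and let S,J be nonempty lists of length at most n. There is a procedure that takes O(n) time and O(log* n) rounds, and either returns an n^{−1/8}-split of (S,J) or reports failure. It fails with probability exp(−Ω(n^{1/8})).

*Proof.* Put s = ⌈n^{1/4}⌉, δ = s^{−1/2} ≤ n^{−1/8}, and h = ⌊lg s⌋+1. Sample s positions of S and s positions of J, uniformly and independently with replacement. Read the resulting s×s sample matrix.

*Step 1: a threshold that works for both sides.* For a threshold θ, consider the following process. It is modelled on the greedy construction of small dominating sets in tournaments. Initially all sample rows and columns are active. While both an active row and an active column exist, consider the active submatrix.

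* If at least half its entries are ≥ θ, choose a column in which at least half are. Record this column and deactivate the rows of those entries.
* Otherwise, choose a row in which at least half the entries are < θ. Record this row and deactivate the columns of those entries.

The process makes at most h steps of each kind and exhausts exactly one side. If θ is the smallest sample value, it exhausts the rows. If θ = +∞, it exhausts the columns.

Run a binary search over the sorted distinct sample values and +∞. Maintain a lower endpoint that exhausts the rows and an upper endpoint that exhausts the columns. This needs no monotonicity, and it ends with consecutive values x < x⁺. It takes O(s² log² s) = o(n) time and no further queries.

A sample entry is < x⁺ exactly when it is ≤ x. Take the columns j_1,…,j_h recorded at threshold x and the rows i_1,…,i_h recorded at threshold x⁺, repeating the last one if necessary. For every 0 ≤ t ≤ h:

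* at most s/2^t sample rows have only entries < x in columns j_1,…,j_t;
* at most s/2^t sample columns have only entries > x in rows i_1,…,i_t.

*Step 2: the sample is representative.* Let f_t be the fraction of positions of S whose rows have only entries < x in columns j_1,…,j_t. We claim that, except with probability exp(−Ω(n^{1/8})),

f_t ≤ max(2^{1−t}, δ) for all 0 ≤ t ≤ h.  (3)

Fix any set of at most h columns of A and any value z of A. Let f be the fraction of positions of S with only entries < z in those columns. If f > δ, the Chernoff bound shows that the corresponding sample fraction is below f/2 with probability at most exp(−fs/8) ≤ exp(−√s/8). There are at most (n+1)^h n² = exp(O(log² n)) choices of columns and value. A union bound over all of them covers the choices made in Step 1 and proves (3). The dual statement for J is proved in the same way.

*Step 3: filtering.* We use rapidly growing batches, as is standard in O(log* n)-time parallel algorithms (see, e.g., [8]). Put

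t_0 = 0 and t_{r+1} = min(h, t_r + ⌈2^{t_r/2}⌉).

This sequence reaches h after O(log* n) terms. Initially every position of S survives. In round r, read the entries of each surviving row in the columns j_t with t_r < t ≤ t_{r+1}. Discard the row if one of these entries is ≥ x.

If (3) holds, the number of queries is at most

|S| Σ_r (2^{1−t_r} + δ)(t_{r+1} − t_r) ≤ |S| (4 Σ_{t≥0} 2^{−t/2} + δh) ≤ 15|S|

for large n. Moreover, at most δ|S| positions survive, because 2^{1−h} < 2/s ≤ δ.

Report failure if a round would exceed this query budget, or if more than δ|S| positions survive. Filter J in the dual way. If neither side fails, then x and the two lists of survivors form a δ-split. ∎

**Proof of Theorem 3(a).** Apply Lemma 8 with N = n, λ = n^{−1/8} and L = 9. This calls Lemma 11 a constant number of times. If any call fails, run the algorithm of Theorem 1 instead. The answer is always correct and the time is always O(n). The fallback is used with probability exp(−Ω(n^{1/8})), which gives both bounds on the number of rounds. ∎

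## 7. Lower bounds

The lower bounds hold even if a query reveals the numerical value of the entry. We may assume that no cell is read twice. In a matrix with at least two rows and two columns, a strict saddlepoint requires three distinct values. So such a matrix with entries ±1 has none.

### Proof of Theorem 2

**Lower bound.** Suppose the algorithm uses at most r rounds. Put K = ⌊C⌋+1, and suppose for a contradiction that K^r ≤ n.

The adversary starts with a set R_0 of K^r rows. In round t, it divides R_{t−1} into K equal parts and lets R_t be a part receiving the fewest queries in that round. It answers −1 to the queries in rows of R_t, and +1 to all others.

At most Cm/K < m answers are −1. So some column j receives no answer −1. The single row i in R_r receives no answer +1. In particular, the cell (i,j) is unread.

Complete the matrix with entries ±1 so that the rest of row i is −1 and the rest of column j is +1. Setting a_{ij} = 0 creates a strict saddlepoint, while setting a_{ij} = 1 leaves none. The algorithm cannot distinguish these inputs. Hence (C+1)^r ≥ K^r > n.

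**Tightness.** Here we count only queries and rounds. We first show that, for lists of length at most n, a λ-split can be computed in one round with ⌈2n/λ²⌉ queries.

Call a rectangle of positions *large* if it has more than λ|S| rows and more than λ|J| columns. A sample of ⌈2n/λ²⌉ random cells misses a given large rectangle with probability at most e^{−2n}. There are at most 4^n rectangles. So some fixed set of this size meets all large rectangles. Query that set.

Let x be the largest queried value such that at most λ|S| row positions lack a queried entry ≥ x. The smallest queried value has this property, since otherwise the unqueried rows would give a missed large rectangle.

Let U be the set of row positions with no queried entry > x. By the choice of x, |U| > λ|S|. Let V be the set of column positions with no queried entry ≤ x. No cell of U×V was queried, so |V| ≤ λ|J|. This gives a λ-split with value x.

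Now apply Lemma 8 with λ = C^{−1/10} and L = ⌊10 log n/log C⌋+1. Since C ≥ log⁴ n, we have L³ = O(C^{3/4}). Including the final check, the number of queries is O(L³n/λ²) = O(C^{19/20}n), which is at most Cn for large n. The number of rounds is 2L = O(log n/log C). ∎

### Proof of Theorem 3(b)

Let P_0 be the uniform distribution on n×n matrices with entries ±1. Call the union of row i and column j the *cross* of (i,j). Obtain the distribution P_{ij} from P_0 by overwriting this cross: put a uniform z ∈ {0,1} in cell (i,j), put −1 in the rest of row i, and put +1 in the rest of column j. A strict saddlepoint exists exactly when z = 0.

Choose (i,j) uniformly and draw the input from P_{ij}. Fix the algorithm's random bits so that its error on this distribution is at most 1/3. Until it reads (i,j), its execution is independent of z. It must therefore read (i,j) with probability at least 1/3.

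Define K_0 = 0 and K_{t+1} = C·2^{K_t+t+5}. Suppose for a contradiction that K_r ≤ n.

Let E_t(i,j) be the event that, in its first t rounds, the algorithm reads at most K_t cells of the cross and does not read (i,j). Let F_t(i,j) be the event that E_t(i,j) holds but E_{t+1}(i,j) fails. The answers in the first t rounds determine the queries in round t+1, so they determine whether F_t(i,j) occurs.

A t-round transcript satisfying E_t(i,j) involves at most K_t overwritten cells. Its probability under P_{ij} is thus at most 2^{K_t} times its probability under P_0. Consequently,

P_{ij}(F_t(i,j)) ≤ 2^{K_t} P_0(F_t(i,j)).

Under P_0 the execution does not depend on (i,j), and it reads at most Cn cells. For uniform (i,j), the expected number of these cells in the cross is at most 2C. The cell (i,j) itself is read with probability at most C/n. By Markov's inequality, for t < r,

n^{−2} Σ_{i,j} P_{ij}(F_t(i,j)) ≤ 2^{K_t}(2C/K_{t+1} + C/n) ≤ 3·2^{−t−5}.

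The event E_0(i,j) always holds. Summing over t shows that (i,j) is read with probability at most 3/16 < 1/3, a contradiction. Hence K_r > n, and in particular r ≥ 1.

For t ≥ 1 we have K_t ≥ max(t, 32C). So K_{t+1} ≤ K_t·4^{K_t}, and therefore 4K_{t+1} ≤ 2^{4K_t}. Since 4K_1 = 128C,

log* n ≤ log*(4K_r) ≤ r − 1 + log*(128C). ∎

An Ω(log* n) bound also follows for the expected number of rounds of an always-correct algorithm with O(n) expected queries. Stop such an algorithm when its queries or rounds would exceed six times their expected bounds, and apply the theorem.

## 8. Saddlepoints with ties: proof of Theorem 4

**Algorithm.** Compute a PSP value v by Theorem 1. Call a row *good* if all its entries are ≤ v and at most k of them equal v. Call a column *good* if all its entries are ≥ v and at most k of them equal v. By Lemma 5, the k-strict saddlepoints are exactly the intersections of good rows with good columns.

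We extend the staircase search of [6]. Keep a linked list of columns, initially containing all of them. Process the rows in turn, scanning each row along the current list:

* on an entry < v, delete its column from the list;
* on an entry > v, or on the (k+1)-st entry equal to v in this row, abandon the row.

A good column is never deleted, and a good row is never abandoned. Each row makes at most k+1 queries that do not delete a column. The scans therefore take O(km+n) time.

If every row is abandoned, report that there is no k-strict saddlepoint. Otherwise stop at the first completed scan. At most k columns remain, and we read them in full. If none of them is good, report that there is no k-strict saddlepoint.

Otherwise fix a good column. Every good row meets it in an entry equal to v. This leaves at most k candidate rows, which we read in full. The total time is O(k(m+n)).

**Lower bound.** In column 1, put 0 in the first k rows and +1 in the others. Fill the rest of rows k+1,…,n with −1. The remaining k×(n−1) block has unknown entries ±1.

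The largest column minimum is 0. So a saddlepoint exists exactly when some row of the block contains no +1, and every such saddlepoint is k-strict. The adversary answers −1 inside the block, except that it answers +1 at the last unread cell of each block row. Both outcomes remain possible until all k(n−1) cells of the block have been read. ∎
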